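\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\check{h}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
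\newtheorem{remark}[theorem]{Remark}

\title{Projective webs of large order and null correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Webs - Null correlations - Characteristic numbers - Moduli spaces.}
\subjclass{14C21, 53A60, 32S65, 14J60.}

\begin{document}

\begin{abstract}
We classify the irreducible codimension one $k$-webs of degree $d$ on $\PP^n$, for all
$n\ge3$ and all $d$, in the range $k>(d+1)^2$. Such a web is dual to a curve, or dual to a
web on a surface, or obtained by transporting a hypersurface along a curve of null
correlations. For $d\ge2$ the statement fails at $k=d^2$. It follows that the order of an
irreducible web whose leaves have Gauss rank at least three is bounded in terms of its
degree. We also find the irreducible components of the space of $k$-webs of degree one for
every $k$, which extends Jouanolou's theorem on foliations. The main tool is the instability
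of a rank two bundle attached to a general plane section of the web.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The subject of this article is the classification of global holomorphic webs of codimension
one on complex projective spaces. For webs of order one, that is, for foliations, this is the
classical problem of describing the irreducible components of the space of integrable
polynomial one-forms, see \cite{J} and \cite{CL}. General references for global webs of
higher order are \cite{CaL} and \cite{PP}.

Let $n\ge3$, $k\ge1$ and $d\ge0$. A $k$-web of degree $d$ on $\PP^n$ is given by a symmetric form
\[
\omega\in H^0(\PP^n,\Sym^k\Omega^1_{\PP^n}(2k+d))
\]
without zeros in codimension one, which near a general point is a product of $k$ pairwise
non-proportional integrable one-forms. The \emph{order} $k$ is the number of leaves through a
general point, and the \emph{degree} $d$ is the number of tangencies with a general line.
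Let $\WW(k,d,\PP^n)$ be the space of these webs. On the plane a general symmetric form defines
a web. For $n\ge3$, decomposability and integrability are strong nonlinear conditions, and
the problem is to describe their solutions.

Projective duality provides two kinds of solutions. A curve in the dual space $\check\PP^n$
defines a web by hyperplanes. A web on a surface in $\check\PP^n$ defines a web whose leaves
are the hypersurfaces dual to the given ones. We shall need a third kind, which we call
\emph{null webs}. On $\PP^3$ they are built from an algebraic curve of symplectic forms $N_t$
on $\CC^4$ and an algebraic family of surfaces $Y_t$ preserved by the linear differential
equation
\begin{equation}\label{transport}
2N_t(\dot x,\cdot)+\dot N_t(x,\cdot)=0 .
\end{equation}
The tangent planes of the web at $x$ are the planes $N_t(x,\cdot)=0$, for those $t$ such that
$x\in Y_t$. Our aim is to prove that these three constructions give all the irreducible webs
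whose order is large compared with their degree.

Let us recall what is known about the spaces $\WW(k,d,\PP^n)$. For $k=1$, their irreducible
components were found by Jouanolou \cite{J} when $d\le1$, and by Cerveau and Lins Neto
\cite{CL} when $d=2$. A structure theorem for $d=3$ is due to da Costa, Lizarbe and Pereira
\cite{CLP}. For arbitrary $k$, the webs of degree zero are exactly the duals of curves, see
\cite[Proposition 1.4.2]{PP}. Cavalier and Lehmann \cite{CaL} developed the description of
webs as subvarieties of the manifold of contact elements, together with the resulting
duality, and gave a criterion for a web to be dual to a curve. The characteristic numbers of
webs are studied in \cite{PP} and \cite{FF}, and duality is applied to planar webs in
\cite{MP}. We know of no earlier classification for $n\ge3$, $k\ge2$ and $d\ge1$.

The plan of the article is the following. Section \ref{defs} introduces the numerical
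invariants of a web and the three constructions. In particular, Proposition \ref{normalform}
solves the integrability equation for null webs in every dimension, and Example \ref{example}
exhibits null webs of degree two and of any order $k\ge3$ which are not of the first two kinds.

Section \ref{class} is devoted to the classification. Every web is a superposition of
irreducible ones, and our main result, Theorem \ref{main}, reads as follows.

\begin{introthm}
\textit{Let $\cW$ be an irreducible $k$-web of degree $d$ on $\PP^n$, with $n\ge3$ and
$k>(d+1)^2$. Then $\cW$ is dual to a curve, or dual to a web on a surface of degree at most
$d$, or a null web.}
\end{introthm}

The threshold is asymptotically optimal: for each $d\ge2$ there is an irreducible web of degree
$d$ and order $d^2$ which is of none of the three kinds (Proposition \ref{sharp}). In degree
one we need no condition on the order, and Theorem \ref{degreeone} lists all the irreducible
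components of $\WW(k,1,\PP^n)$. The list rests on the next statement.

\begin{introthm}
\textit{An irreducible web of degree one on $\PP^n$, $n\ge3$, is a foliation or the pull-back
of a planar web under a linear projection.}
\end{introthm}

The proof of Theorem \ref{main} takes five steps. The lines which the web cuts on a general
plane form a rank two bundle on a $k$-sheeted cover of that plane. Steps 1 and 2 show that
this bundle is unstable in the sense of Bogomolov. The numerical argument of Step 2 is the one
used by Reider \cite{R} for Serrano's theorem \cite{S} on the extension of pencils from a curve
to a surface; see also \cite{La}, and \cite{M} for kernel bundles of rational maps to the
plane. Steps 3 to 5 show that the destabilizing subbundle depends linearly on the plane, and
this produces the skew forms $N_t$. For $d\ge2$ we do not classify the finitely many orders
$k\le(d+1)^2$, see Remark \ref{final}.

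\section{Definitions and constructions.}\label{defs}

We work over $\CC$, assume $n\ge3$, and use the following notation.

\medskip\noindent
$V=\CC^{n+1}$, $\PP^n=\PP(V)$ and $\check\PP^n=\PP(V^*)$. A point and a vector representing it
are denoted by the same letter, and $y\in\check\PP^n$ is also regarded as a hyperplane of $\PP^n$.

\medskip\noindent
$\FF=\{(x,y)\in\PP^n\times\check\PP^n: y(x)=0\}$ is the manifold of contact elements.

\medskip\noindent
$\theta=y(dx)=-dy(x)$ is the contact form of $\FF$.

\subsection{Webs and their characteristic numbers.}

The \emph{conormal variety} $X_{\cW}\subset\FF$ of a web $\cW$ is the closure of the set of pairs
$(x,y)$ where $x$ is general and $y$ is tangent at $x$ to a leaf. In this way webs correspond to
the reduced subvarieties of $\FF$ of pure dimension $n$ on which $\theta$ is integrable and whose
components all dominate $\PP^n$, see \cite[Chapter 1]{PP}. A web is \emph{irreducible} if
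$X_{\cW}$ is. The superposition $\cW\boxtimes\cW'$ is given by the product of the symmetric
forms, so that order and degree are additive.

Let $\cW$ be irreducible. We fix a resolution $X$ of $X_{\cW}$, with its morphisms
$x:X\to\PP^n$ and $y:X\to\check\PP^n$, and write $h$ and $\hh$ for the pull-backs of the two
hyperplane classes.

\begin{definition}
For $0\le i<n$, the \emph{characteristic number} $d_i$ is the number of points $u\in X$ with
$x(u)\in\Lambda\subset y(u)$, where $\Lambda\subset\PP^n$ is a general linear subspace of
dimension $i$. The \emph{Gauss rank} $r$ of $\cW$ is the rank of the second fundamental form of
the leaf at a general point of $X$.
\end{definition}

By Kleiman's transversality theorem \cite{K}, the scheme counted by $d_i$ is finite and reduced,
and it avoids any proper closed subset of $X$ given in advance. One has $d_0=k$ and $d_1=d$,
see \cite[Section 1.4]{PP}.

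\begin{remark}\label{rank}
a) Since $\theta=-dy(x)$, the kernel of the differential of $y$ is tangent to the leaves. On a
leaf, $y$ is the Gauss map. Therefore $\dim y(X)=r+1$.

b) The restriction of $\cW$ to a general $\PP^3$ is irreducible by Bertini's theorem, and it has
the same $d_0$, $d_1$ and $d_2$. Its Gauss rank is $\min(r,2)$, which is the rank of a quadratic
form of rank $r$ on a general two-dimensional subspace.
\end{remark}

\subsection{Dual webs.}

A reduced curve $C\subset\check\PP^n$ of degree $k$ defines a $k$-web $\cW_C$ of degree zero, with
conormal variety $\{(x,y)\in\FF:y\in C\}$. Its symmetric form is the Chow form of $C$. Every
web of degree zero is of this type \cite[Proposition 1.4.2]{PP}.

Now let $\Sigma\subset\check\PP^n$ be an irreducible surface and let $\cG$ be an irreducible $m$-web
on $\Sigma$, that is, an irreducible $m$-valued algebraic field of tangent directions. Consider
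the pairs $(x,y)$ where $y\in\Sigma$ is general and $x$ annihilates one of the $m$ projective lines
tangent to $\cG$ at $y$. Their closure is an irreducible subvariety of $\FF$ of dimension $n$. On
it, the form $\theta=-dy(x)$ defines the pull-back of a local branch of $\cG$, so it is integrable.

\begin{definition}
When this subvariety dominates $\PP^n$, the resulting web is said to be \emph{dual to} $(\Sigma,\cG)$.
\end{definition}

Exactly $\deg\Sigma$ points of $\Sigma$ are hyperplanes containing a general line, and each of them
gives $m$ tangencies. Hence the dual web has degree $m\deg\Sigma$. It is the pull-back of a planar
web under a linear projection precisely when $\Sigma$ is a plane.

\begin{proposition}\label{lowrank}
An irreducible web of Gauss rank zero is dual to a curve. An irreducible web of Gauss rank one is
dual to a web on a surface.
\end{proposition}

\begin{proof}
If $r=0$, then $C=y(X)$ is a curve and $X_{\cW}\subset X_{\cW_C}$. Both varieties are irreducible of
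dimension $n$, so they coincide.

If $r=1$, then $\Sigma=y(X)$ is a surface. Near a general point, $y:X\to\Sigma$ is a submersion whose
fibres lie in the leaves of $\theta$. Thus $\theta$ defines the pull-back of a local foliation on
$\Sigma$, and the identity $\theta=-dy(x)$ says that $x$ annihilates the tangent line of this
foliation at $y$. The points with this property form a $\PP^{n-2}$, and the fibre has dimension
$n-2$. So the components of the general fibre of $X_{\cW}\to\Sigma$ are annihilators of tangent
lines of $\Sigma$, and these lines define $\cG$.
\end{proof}

\subsection{Null webs.}

Let $T\subset\PP(\bigwedge^2V^*)$ be an irreducible curve of degree $c$ whose general member $N_t$ has
rank at least four. Let $Y\subset\PP^n\times T$ be an irreducible hypersurface dominating both
factors, and let $e$ be the degree of its general fibre $Y_t\subset\PP^n$. The null correlations
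$x\mapsto N_t(x,\cdot)$ give a generically finite map
\[
\gamma:Y\dashrightarrow\FF,\qquad (x,t)\longmapsto (x,N_t(x,\cdot)).
\]

\begin{definition}\label{defnull}
If $\theta$ is integrable on the closure of $\gamma(Y)$, the web with this conormal variety is
called the \emph{null web} of the pair $(T,Y)$.
\end{definition}

\begin{lemma}\label{nulldegree}
Let $\beta$ be the degree of $\gamma$ onto its image. The order and the degree of the null web satisfy
$\beta k=\deg(Y\to\PP^n)$ and $\beta d=ce$.
\end{lemma}

\begin{proof}
The first formula is clear. The lines on which $N_t$ vanishes form an irreducible hyperplane section
$K_t$ of the Grassmannian, of dimension $2n-3$. A general line $\ell$ lies in $K_t$ for exactly $c$
values of $t$, and for each of them $(t,\ell)$ is a general point of the irreducible variety
$\{(t,\ell):\ell\in K_t\}$. The tangencies with $\ell$ come from the points of $\ell\cap Y_t$ for
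these $t$. It is therefore enough to see that a general line of $K_t$ meets $Y_t$ transversally and
avoids a given subset of codimension two in $\PP^n$.

The lines of $K_t$ through a point outside $\PP(\ker N_t)$ form a $\PP^{n-2}$, and $\PP(\ker N_t)$ has
codimension at least four. So the lines of $K_t$ meeting a set of codimension two depend on at most
$2n-4$ parameters. At a general point $x$ of any component of $Y_t$, the tangent hyperplane differs
from $N_t(x,\cdot)$. Otherwise $N_t(x,dx)$ and its differential $2N_t$ would vanish on a hypersurface
of $V$, and $N_t$ would have rank two. So the lines of $K_t$ tangent to $Y_t$ also depend on at most
$2n-4$ parameters.
\end{proof}

The next result describes the pairs $(T,Y)$ which define a web. A dot denotes the derivative with
respect to a local coordinate $t$ on $T$.

\begin{proposition}\label{normalform}
The pair $(T,Y)$ defines a web if and only if, near a general point of $T$, there are independent
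linear forms $l_1,\dots,l_4\in V^*$, holomorphic in $t$, and a homogeneous polynomial $f$ independent
of $t$, such that
\begin{enumerate}[i)]
\item $N_t=l_1\wedge l_2+l_3\wedge l_4$,
\item $Y_t=\{f(l_1,\dots,l_4)=0\}$,
\item the quadratic form $q=l_1\dot l_2-l_2\dot l_1+l_3\dot l_4-l_4\dot l_3$ vanishes on $Y_t$.
\end{enumerate}
In particular, a null web has Gauss rank at most two.
\end{proposition}

\begin{proof}
Let $2\rho\ge4$ be the rank of $N_t$ and write $N_t=\sum_{i\le\rho} l_{2i-1}\wedge l_{2i}$. Complete the
$l_i$ with constant linear forms $z_j$, so that $(l,z,t)$ are coordinates on $V\times T$ over a small
disc. On the cone $\hat Y\subset V\times T$ over $Y$, the pull-back of $\theta$ is the restriction of
\[
\Theta=N_t(x,dx)=\Theta_0-q\,dt,
\]
where
\[
\Theta_0=\sum_i(l_{2i-1}dl_{2i}-l_{2i}dl_{2i-1}),\qquad
q=\sum_i(l_{2i-1}\dot l_{2i}-l_{2i}\dot l_{2i-1}).
\]
The radial field $R$ of $V$ is tangent to $\hat Y$. We have $i_R(d\Theta)^2=4\,\Theta\wedge d\Theta$ and
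$d(\Theta\wedge d\Theta)=(d\Theta)^2$. Hence integrability means that the restriction of $d\Theta$ to
$\hat Y$ has rank at most two.

Suppose that this holds. Restriction to a hyperplane lowers the rank of a skew form by at most two, so
$d\Theta$ has rank at most four at the points of $\hat Y$. It induces $2N_t$ on $V\times\{t\}$, whence
$\rho=2$. Moreover $(d\Theta)^3=3(d\Theta_0)^2\wedge dt\wedge dq$ vanishes at these points. Write
\[
q=q_0(l,t)+\sum_j z_j\lambda_j(l,t),
\]
with $q_0$ quadratic and $\lambda_j$ linear in $l$. Then every $\lambda_j$ vanishes on $\hat Y$.

Let $J$ be the standard symplectic form on $\CC^4$, so that $q=J(l,\dot l)$ and $q_0=J(l,Al)$ for some
$A(t)\in\mathfrak{sp}_4$. Replacing $l$ by $g(t)l$, with $g(t)\in Sp_4$, adds $J(l,g^{-1}\dot g\,l)$ to $q$.
Solving $\dot g=-gA$, we may assume $q_0=0$, which gives iii). Now $\Theta=\Theta_0$ on $\hat Y$. The form
$d\Theta_0$ has rank four, and its restriction to a hyperplane has rank two only if the hyperplane contains
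its kernel. Hence the coordinate fields $\partial/\partial z_j$ and $\partial/\partial t$ are tangent to
$\hat Y$, which gives ii).

Conversely, under i)--iii) the restriction of $d\Theta$ to $\hat Y$ is pulled back from the threefold
$\{f=0\}\subset\CC^4$, so it has rank at most two. Finally, $N_t$ maps $Y_t$ onto a surface, hence
$\dim y(X)\le3$ and $r\le2$.
\end{proof}

\begin{remark}
If $n=3$ or $e\ge2$, there are no nonzero $\lambda_j$, so $q\equiv0$ and the span of the $l_i$ is constant.
The web is then a linear pull-back from $\PP^3$. For $n=3$ the kernel of $d\Theta$ is the direction field of
\eqref{transport}, and integrability says that $Y$ is invariant under that equation.
\end{remark}

\begin{example}\label{example}
Fix an integer $j\ge2$ and write $x=(p,p')\in\CC^2\oplus\CC^2$. Put $\varphi(p)=p_0+(j-1)tp_1$,
$\psi(p)=p_0+(j+1)tp_1$ and
\[
l_1=t^{j/2}\varphi(p),\quad l_2=t^{-j/2}\psi(p'),\quad l_3=t^{-j/2}\psi(p),\quad l_4=t^{j/2}\varphi(p').
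\]
Then $q=\big(-2j+(j+1)+(j-1)\big)(p_0p_1'-p_1p_0')=0$, and
\[
\tfrac12N_t=p_0\wedge p_0'+jt\,(p_0\wedge p_1'+p_1\wedge p_0')+(j^2-1)t^2\,p_1\wedge p_1'
\]
runs over a smooth conic. For $f=l_1+l_2$ we obtain the planes
\[
Y_t=\{t^j\varphi(p)+\psi(p')=0\},
\]
of which $j+1$ pass through a general point. When $p$ and $p'$ are independent, the map $N\mapsto N(x,\cdot)$ is
injective on the linear span of the conic, so $\beta=1$. Thus we get an irreducible web of degree $2$ and order
$j+1$ on $\PP^3$. The image of $Y_t$ under $N_t$ consists of the planes through the point
$((j+1)t:-1:(j-1)t^{j+1}:-t^j)$. This point moves with $t$, so the Gauss rank is two.
\end{example}

\section{Classification of the webs of large order.}\label{class}

\subsection{Main results.}

\begin{theorem}\label{main}
Let $\cW$ be an irreducible $k$-web of degree $d$ on $\PP^n$, with $n\ge3$ and $k>(d+1)^2$. Then one of the
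following holds.
\begin{enumerate}[i)]
\item $d=0$ and $\cW$ is dual to a curve.
\item $\cW$ is dual to an $m$-web on a surface $\Sigma$, with $m\deg\Sigma=d$.
\item $\cW$ is the null web of a pair $(T,Y)$ as in Proposition \ref{normalform}, with $ce=d$.
\end{enumerate}
\end{theorem}

By Proposition \ref{lowrank} and Lemma \ref{nulldegree}, the theorem reduces to the following statement, which
is proved in Subsection \ref{proof}.

\begin{proposition}\label{key}
If $k>(d+1)^2$ and $r\ge2$, then $\cW$ is the null web of a pair $(T,Y)$ with $\beta=1$.
\end{proposition}

To state the result in degree one, let $\cP_j$ be the family of linear pull-backs of planar $j$-webs of degree
one. Let $\cR$ be the closure in $\WW(1,1,\PP^n)$ of the set of foliations with a first integral $Q/L^2$, where
$Q$ is quadratic and $L$ is linear. These families are irreducible. Jouanolou's theorem \cite{J} says that
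$\WW(1,1,\PP^n)$ has exactly two irreducible components, namely $\cR$ and $\cP_1$. Let $\mathfrak C_j$ be the
set of irreducible components of the Chow variety of reduced curves of degree $j$ in $\check\PP^n$. By convention
$\mathfrak C_0$ has one element, which consists of the empty curve.

\begin{theorem}\label{degreeone}
For $n\ge3$ and $k\ge1$, the irreducible components of $\WW(k,1,\PP^n)$ are the closures of the following
families, and they are pairwise distinct:
\begin{enumerate}[i)]
\item $\{\cW_1\boxtimes\cW_C:\cW_1\in\cR,\ C\in\cC\}$, for $\cC\in\mathfrak C_{k-1}$;
\item $\{\cW_1\boxtimes\cW_C:\cW_1\in\cP_j,\ C\in\cC\}$, for $1\le j\le k$ and $\cC\in\mathfrak C_{k-j}$.
\end{enumerate}
\end{theorem}

Here only superpositions without a repeated factor are taken. The proof is given in Subsection \ref{secone}.

\subsection{Construction of the null correlations.}\label{proof}

\subsubsection{Lemmas.}

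The \emph{positive cone} of a smooth projective surface consists of the real divisor classes with positive square
and positive degree on ample divisors. By the Hodge index theorem, two classes $P,P'$ in this cone satisfy
$P\cdot P'\ge\sqrt{P^2\,P'^2}$, and they have nonnegative degree on nef divisors. We use Bogomolov's theorem in the
following form, see \cite{B} or \cite[Section 4]{La}.

\begin{lemma}[Bogomolov]\label{bogomolov}
Let $L$ be a rank two bundle on a smooth projective surface, with $c_1(L)^2>4c_2(L)$. Then there is an exact sequence
\[
0\to\cO(M_1)\to L\to\cO(M_2)\otimes\mathcal I_Z\to0,
\]
where $Z$ is a finite subscheme and $M_1-M_2$ lies in the positive cone.
\end{lemma}

Let $\cW$ be an irreducible web and let $\Pi=\PP(U)$ be a general plane. The surface $S=x^{-1}(\Pi)\subset X$ is smooth
and irreducible. Define
\[
L=\ker\big(y:U\otimes\cO_S\to\cO_S(\hh)\big).
\]
The fibre of $L$ at a general point $u$ corresponds to the line $\Pi\cap y(u)$.

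\begin{lemma}\label{kernel}
The sheaf $L$ is locally free, and there is an exact sequence
\begin{equation}\label{seq}
0\to\cO_S(-h)\to L\to\cO_S(h-\hh)\to0 .
\end{equation}
On $S$ we have $h^2=k$, $h\cdot\hh=k+d$, $\hh^2=d+d_2$, $c_1(L)=-\hh$ and $c_2(L)=d$.
\end{lemma}

\begin{proof}
The bundle $\mathcal Q=(U\otimes\cO_S)/\cO_S(-h)$ has rank two and Chern class $1+h+h^2$. Since $y(x)=0$, we have an
induced map $\mathcal Q\to\cO_S(\hh)$, whose zero scheme consists of the $d_2$ reduced points where $\Pi\subset y(u)$. Its
kernel is therefore $\det\mathcal Q\otimes\cO_S(-\hh)$, which gives \eqref{seq}. Moreover
\[
d_2=c_2(\mathcal Q^*(\hh))=h^2-h\cdot\hh+\hh^2 .
\]
On the curve $x^{-1}(\ell)$, for a general line $\ell\subset\Pi$, the same construction gives a map $\cO(h)\to\cO(\hh)$ with
$d$ simple zeros. Thus $h\cdot\hh-h^2=d$. As $h^2=k$, all the formulas follow.
\end{proof}

\begin{lemma}\label{hodge}
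If $r\ge2$, then $d\ge1$, $d_2\ge1$ and $k\le d_2+d+d^2/d_2$.
\end{lemma}

\begin{proof}
Webs of degree zero have Gauss rank zero, so $d\ge1$. By Remark \ref{rank} we may assume $n=3$, and then $y$ is dominant, of
degree $\hh^3=d_2\ge1$. By Lemma \ref{kernel}, on the threefold $X$ we have $h^2\hh=k+d$ and $h\hh^2=d+d_2$. The Hodge index
theorem on the preimage under $y$ of a general plane gives $(k+d)\,d_2\le(d+d_2)^2$.
\end{proof}

\subsubsection{A general plane section. Steps 1 and 2.}

Until the end of Subsection \ref{proof} we assume $r\ge2$ and $k>(d+1)^2$. In particular $k>4d$.

\begin{proposition}[Step 1]\label{step1}
On $S$ we have $\hh^2\ge k$. Consequently $c_1(L)^2>4c_2(L)$.
\end{proposition}

\begin{proof}
If $1\le d_2\le d^2$, then $d_2+d^2/d_2\le d^2+1$, and Lemma \ref{hodge} gives $k\le d^2+d+1$, which is excluded. Hence
$d^2/d_2<1$. Since $k$ is an integer, the same lemma gives $k\le d_2+d=\hh^2$.
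\end{proof}

Lemma \ref{bogomolov} now provides a divisor $D$ on $S$ and an exact sequence
\begin{equation}\label{destab}
0\to\cO_S(-D)\to L\to\cO_S(D-\hh)\otimes\mathcal I_Z\to0,
\end{equation}
with $P=\hh-2D$ in the positive cone. Thus $\cO_S(-D)$ is the maximal destabilizing subsheaf of $L$ for every polarization.

\begin{proposition}[Step 2]\label{step2}
The linear system $|D|$ has no base points, $D^2=0$, and $h\cdot D\le2d$.
\end{proposition}

\begin{proof}
The composition $\cO_S(-D)\to L\to U\otimes\cO_S$ vanishes at finitely many points at most. So $\cO_S(D)$ has three sections
with finitely many common zeros, and $D$ is nef. From $P\cdot D\ge0$ and \eqref{destab} we get
\[
0\le D^2\le D\cdot(\hh-D)=d-\operatorname{length}Z\le d .
\]
Suppose that $D^2\ge1$. By the Hodge index theorem,
\[
\hh^2\le\frac{(\hh\cdot D)^2}{D^2}\le\frac{(d+D^2)^2}{D^2}\le(d+1)^2,
\]
where the last inequality uses $1\le D^2\le d$. This contradicts Step 1. So $D^2=0$, and the three sections have no common
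zero. It follows that $Z$ is empty and $\hh\cdot D=d$.

Now put $P'=2h-\hh$. Then $P'^2=P^2=\hh^2-4d>0$ and $P'\cdot h=k-d>0$, so $P'$ lies in the positive cone too. Therefore
\[
\hh^2-4d\le P\cdot P'=2k+4d-\hh^2-4\,h\cdot D .
\]
This gives $4\,h\cdot D\le8d+2(k-\hh^2)\le8d$.
\end{proof}

\subsubsection{Variation of the plane and end of the proof. Steps 3 to 5.}

Let $G$ be the Grassmannian of planes in $\PP^n$, let $\cU$ be its tautological bundle of rank three, and put
$\eta=c_1(\cU^*)$. Consider
\[
\cS=\{(u,\Pi)\in X\times G: x(u)\in\Pi\}.
\]
The general fibre of $\cS\to G$ is the surface $S$. The other projection $\pi:\cS\to X$ is a Grassmann bundle with fibres
$Gr(2,V/x(u))$. So $\cS$ is smooth and $\operatorname{Pic}\cS=\operatorname{Pic}X\oplus\mathbb Z\eta$. We omit pull-backs from
the notation.

Let $\cL$ be the kernel of $y:\cU\to\cO_{\cS}(\hh)$. This map vanishes in codimension two. As in Lemma \ref{kernel}, we have
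an exact sequence of vector bundles
\begin{equation}\label{seq2}
0\to\cO_{\cS}(-h)\to\cL\to\cO_{\cS}(h-\hh-\eta)\to0,
\end{equation}
which restricts to \eqref{seq} on $S$.

By the existence of relative Harder--Narasimhan filtrations \cite[Theorem 2.3.2]{HL}, the subsheaves $\cO_S(-D)$ fit together
over a dense open subset of $G$. Extend the result to a saturated subsheaf of $\cL$. It is reflexive of rank one, hence
invertible, and we write it as
\[
\cO_{\cS}(-\cD)\subset\cL,\qquad \cD=E+m\eta,\quad E\in\operatorname{Pic}X,\quad m\in\mathbb Z .
\]
For a general plane, $E|_S=D$.

\begin{proposition}[Step 3]\label{step3}
The subsheaves $\cO_{\cS}(-\cD)$ and $\cO_{\cS}(-h)$ span $\cL$ at a general point, and $m=1$.
\end{proposition}

\begin{proof}
Both subsheaves are saturated, and they are different because $D^2=0$ and $h^2=k$ on $S$. This proves the first claim. By
\eqref{seq2}, the class $E+h-\hh+(m-1)\eta$ is then effective. Restricting it to a general fibre of $\pi$ gives $m\ge1$.

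By saturation, the corresponding section of $\cL(\cD)$ vanishes in codimension at least two. Take a general line $\ell$, a
general pencil of planes containing $\ell$, and put $\Gamma=x^{-1}(\ell)$. We obtain a surface $\Gamma\times\PP^1\subset\cS$. It
is the preimage of a general translate of $\ell\times\PP^1$ in the flag variety of points and planes. By Kleiman's theorem, our
section has finitely many zeros on this surface. Hence the class
\[
c_2(\cL(\cD))=(E-h+m\eta)\,(E+h-\hh+(m-1)\eta)
\]
has nonnegative degree on it. The degrees of $h$, $\hh$ and $E$ on $\Gamma$ are $k$, $k+d$ and $\delta=h\cdot D$, and $\eta$ has
degree one on $\PP^1$. We get
\[
(m-1)(\delta-k)+m(\delta-d)\ge0 .
\]
By Step 2 we have $\delta\le2d$, so $(m-1)(k-2d)\le md$. For $m\ge2$ this would give $k\le4d$. Therefore $m=1$.
\end{proof}

\begin{proposition}[Step 4]\label{step4}
There is an element $N\in\bigwedge^2V^*\otimes H^0(X,\cO_X(E))$ such that, for general $u\in X$, the linear form
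$N(u)(x(u),\cdot)$ is nonzero and defines the hyperplane $y(u)$.
\end{proposition}

\begin{proof}
Since $\cU(\eta)\simeq\bigwedge^2\cU^*$, Step 3 turns the inclusion $\cO_{\cS}(-\cD)\subset\cU$ into a section of
$\bigwedge^2\cU^*\otimes\cO_{\cS}(E)$. At a general point this section is a nonzero skew form on $U$, whose kernel is the fibre
of $\cO_{\cS}(-\cD)$.

On a fibre $Gr(2,V/x)$ of $\pi$ we have $\cU\simeq\cO\oplus\cU'$, where $\cU'$ is the tautological bundle. The space of sections
of $\bigwedge^2\cU^*$ on this fibre is thus $(V/x)^*\oplus\bigwedge^2(V/x)^*\simeq\bigwedge^2V^*$. Hence the natural map
$\bigwedge^2V^*\otimes\cO_X\to\pi_*\bigwedge^2\cU^*$ is an isomorphism, and our section is $(u,\Pi)\mapsto N(u)|_U$ for some
$N\in\bigwedge^2V^*\otimes H^0(X,\cO_X(E))$.

Let $(u,\Pi)$ be general. By Step 3, the vector $x(u)$ and the kernel of $N(u)|_U$ span the two-dimensional space
$U\cap\ker y(u)$. So $N(u)(x(u),\cdot)$ is nonzero and vanishes on this space. Letting $\Pi$ vary through $x(u)$, we conclude
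that it vanishes on $\ker y(u)$.
\end{proof}

\begin{proposition}[Step 5]\label{step5}
The closure of the image of $N:X\dashrightarrow\PP(\bigwedge^2V^*)$ is a curve $T$, whose general member has rank at least four.
\end{proposition}

\begin{proof}
The restriction of $N$ to $S$ is given by sections of $\cO_S(D)$. By Step 2, the image of the morphism defined by $|D|$ has
dimension at most one. So the differential of $N|_S$ has rank at most one. At a general point $u$, the map $x$ is a local
isomorphism, and $T_uS$ is a general two-dimensional subspace of $T_uX$ when $\Pi$ is a general plane through $x(u)$. Hence the
differential of $N$ has rank at most one.

If $N$ were constant, $x(u)$ would determine $y(u)$ and we would have $k=1$. So $T$ is a curve. If its general member had rank
two, each $N_t$ would map $\PP^n$ onto a line of $\check\PP^n$. Then $\dim y(X)\le2$, contrary to $r\ge2$.
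\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $Y\subset\PP^n\times T$ be the closure of the image of $(x,N)$. It is irreducible of dimension $n$ and dominates both
factors. By Step 4, the composition of $X\dashrightarrow Y$ with $\gamma$ is the birational morphism $X\to X_{\cW}$. So $\gamma$
maps $Y$ birationally onto $X_{\cW}$. This also completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Webs of degree one.}\label{secone}

\begin{proposition}\label{irreducibleone}
An irreducible web of degree one on $\PP^n$ is a foliation or a linear pull-back of a planar web.
\end{proposition}

\begin{proof}
If $r\le1$, the web is dual to an $m$-web on a surface $\Sigma$ with $m\deg\Sigma=1$, so it is a linear pull-back. Suppose
$r\ge2$. We have to show that $k=1$, and by Remark \ref{rank} we may assume $n=3$.

Near a general point write $\omega=dg\cdot\omega'$, where $g$ is a submersion defining one of the local foliations. Let $\ell$ be
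an asymptotic tangent line of a leaf of $g$. Then $d(g|_\ell)$ vanishes to order at least two. If it were not identically zero,
the restriction of $\omega$ to a general nearby line would have at least two zeros, counted with multiplicity. This is impossible
for $d=1$, so $\ell$ lies in the leaf. The leaves are thus doubly ruled and have nondegenerate second fundamental form. They are
therefore open subsets of smooth quadrics.

The quadric containing the leaf through $u\in X$ is determined by a finite jet of that leaf, so it depends rationally on $u$.
These quadrics form an irreducible algebraic curve $\{Q_t\}$, and we let $B$ be its normalization. Since $y=Q_t(x,\cdot)$, the
variety $X$ is birational to $\{(x,t):x\in Q_t\}$, and so the curve has degree $k$.

Near each $t\in B$, diagonalize a nonvanishing representative of the family as $\operatorname{diag}(1,s^{a_t},s^{b_t},s^{c_t})$,
where $s$ is a local coordinate and $0\le a_t\le b_t\le c_t$. The discriminant of the restriction to a variable line then
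vanishes to order $a_t$, and the adjugate matrix vanishes to order $a_t+b_t$. Once these zeros are removed, the discriminant
defines the irreducible divisor of pairs $(t,\ell)$ with $\ell$ tangent to $Q_t$, and the adjugate defines the family of dual
quadrics. The former has degree $d$ over the Grassmannian, and the latter is not constant. Hence
\[
d=2k-\sum_t a_t,\qquad 1\le3k-\sum_t(a_t+b_t)\le3k-2\sum_t a_t=2d-k .
\]
As $d=1$, we get $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degreeone}]
A web of degree one has the form $\cW_1\boxtimes\cW_C$, with $\cW_1$ irreducible of degree one. By Proposition
\ref{irreducibleone} and Jouanolou's theorem, the listed families cover $\WW(k,1,\PP^n)$. They are irreducible and finite in
number, so it remains to exclude inclusions between their closures.

Let $\cW_1\boxtimes\cW_C$ be a general member of one family. Here $\cW_1$ is irreducible, because a general planar $j$-web of
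degree one is dual to a foliation of degree $j$. Suppose that $\cW_1\boxtimes\cW_C$ is a limit of members
$\cW_{1,s}\boxtimes\cW_{C_s}$ of a second family. We may assume that the cycles $C_s$ converge to a cycle $C_0$, and that the
projective classes of the forms of $\cW_{1,s}$ converge to some $[\omega_0]$. By unique factorization, $C=C_0+C'$ for an effective
cycle $C'$, and $\omega_0$ defines $\cW_1\boxtimes\cW_{C'}$.

If the second family is of type i), then $\omega_0$ has order one. So $C'=0$ and $\cW_1\in\cR$, and the first family is of type
i) by Jouanolou's theorem.

If the second family is of type ii), then $\omega_0$ is a linear pull-back from a plane, since this is a closed condition. So $C'$
and the image in $\check\PP^n$ of $X_{\cW_1}$ lie in a common plane $\Sigma$. A general member of $\cR$ has Gauss rank $n-1\ge2$.
Hence the first family is of type ii), and $\Sigma$ is determined by $\cW_1$. The curve $C$ is chosen independently of $\cW_1$ in a
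projectively invariant family, so none of its components lies in $\Sigma$. Thus $C'=0$, and the two families have the same $j$.

In both cases the general curve $C=C_0$ of the first family is a limit of curves of the second. So the two elements $\cC$
coincide, and so do the families.
\end{proof}

\subsection{Bounds for the order.}

\begin{corollary}\label{bounded}
An irreducible web of degree $d$ and Gauss rank at least three has order $k\le(d+1)^2$. For fixed $n$ and $d$, such webs lie in
finitely many irreducible components of $\coprod_k\WW(k,d,\PP^n)$.
\end{corollary}

\begin{proof}
The three kinds of webs in Theorem \ref{main} have Gauss rank at most two.
\end{proof}

By Example \ref{example}, no such bound exists in Gauss rank two. We finish by testing the threshold $(d+1)^2$.

\begin{proposition}\label{sharp}
For every $d\ge2$ there is an irreducible web on $\PP^3$ of degree $d$, order $d^2$ and Gauss rank two which is not a null web.
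\end{proposition}

\begin{proof}
The level sets of a general polynomial of degree $d+1$ on $\CC^3$ define a foliation of degree $d$ on $\PP^3$. The restriction of
the polynomial to a general plane has $d^2$ critical points, so $(d_0,d_1,d_2)=(1,d,d^2)$. Exchanging $x$ and $y$ preserves $\theta$
up to sign and reverses the characteristic numbers. We obtain an irreducible web of Gauss rank two with characteristic numbers
$(d^2,d,1)$. Since $d^2>d+1$, it suffices to show that every null web on $\PP^3$ satisfies $k\le d+d_2$.

Take a smooth model of $Y$ on which $x$, $y$ and the map to $T$ are morphisms, and let $E$ be the pull-back of the hyperplane class
of $T$. On $\CC^4$, the inverse of a skew form $N$ is proportional to a bivector which depends linearly on $N$. As $x=N_t^{-1}y$, the
class $\hh+E-h$ is effective. On a general fibre over $T$ we have $\hh=h$, so $E\cdot h\cdot\hh=ce=\beta d$ by Lemma
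\ref{nulldegree}. Since $h$ and $\hh$ are nef, Lemma \ref{kernel} gives
\[
0\le(\hh+E-h)\cdot h\cdot\hh=\beta\big((d+d_2)+d-(k+d)\big).\qedhere
\]
\end{proof}

\begin{remark}\label{final}
For each $d\ge2$, Theorem \ref{main} reduces the classification of the irreducible webs of degree $d$ to the orders
$k\le(d+1)^2$. This range contains the foliations of degree $d$, and we do not classify it. We also do not know whether the
conclusion of the theorem holds for $d^2<k\le(d+1)^2$. There the divisor $D$ of Step 2 may have positive self-intersection, and
our argument no longer produces a curve of skew forms.
\end{remark}

\end{document}
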